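\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\wf}{\widetilde f}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[ISR via relative commutants]{A short proof of invariant subalgebra rigidity for an amenable semidirect product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amrutam, Dudko, Jiang and Skalski proved that the amenable group $S(2^\infty)\ltimes\widetilde C(X;\Z_2)$ has the ISR (invariant subalgebra rigidity) property, although it has an infinite abelian normal subgroup. We give a short, self-contained proof which uses no classification of characters. We show that every non-scalar invariant subalgebra contains the abelian normal subgroup, and apply this both to the subalgebra and to its relative commutant. The same method gives their theorem on $\mathrm{Aut}_{\mathrm{fin}}(\Z_2^\infty)\ltimes\Z_2^\infty$ and a sharper form of their theorem on the lamplighter group.
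\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ acts by conjugation on its von Neumann algebra $L(G)$, and the subalgebra $L(N)$ is invariant whenever $N\trianglelefteq G$. Any other invariant von Neumann subalgebra is called \emph{exotic}. Following Amrutam and Jiang \cite{AJ}, one says that $G$ has the \emph{ISR property} if there are no exotic subalgebras. After the work of Alekseev and Brugger \cite{AB} and of Chifan and Das \cite{CD} on invariant subfactors, this property was established for higher rank lattices in \cite{KP} and for many negatively curved groups in \cite{AJ,CDS}. The first infinite amenable examples were obtained by means of character theory \cite{JZ,DJ}.

An abelian normal subgroup rules out the ISR property unless it has exponent at most two \cite[Example~3.5]{AJ}. The main theorem of Amrutam, Dudko, Jiang and Skalski \cite{ADJS} says that exponent two does occur. Our purpose is to give a simpler proof of it. The group is defined in Section~\ref{sec:A}.

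\begin{thmx}[{\cite{ADJS}}]\label{thm:A}
The group $S(2^\infty)\ltimes\widetilde C(X;\Z_2)$ is amenable and ICC, has a non-trivial abelian normal subgroup, and has the ISR property.
\end{thmx}

The proof in \cite{ADJS} studies the conditional expectation $E$ onto an invariant subalgebra $\M$ at the involutions $s\in S(2^\infty)$. It bounds the support of $E(s)$ by an analysis of the centralizer of $s$ in seven cases, and controls $\M\cap L(\widetilde C(X;\Z_2))$ by iterated weak limits. It then lists the possible values of $E(s)$ and treats them in turn, using Dudko's classification of the characters of $S(2^\infty)$ \cite{D}.

We need none of these steps. Write $V=\widetilde C(X;\Z_2)$. A few lines show that \emph{every invariant subalgebra other than $\C1$ contains $L(V)$}. The relative commutant of $\M$ is also invariant, so the statement applies to it as well. If the relative commutant is trivial, then $\M$ comes from a normal subgroup for a general reason. If it contains the maximal abelian subalgebra $L(V)$, then $\M\subseteq L(V)$, so $\M$ is $\C1$ or $L(V)$.

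The other two lettered theorems of \cite{ADJS} yield to the same argument. In the first, $L(V)$ is no longer maximal abelian, and its relative commutant is the exotic subalgebra. Here too the original proof relies on classifications of characters, and ours does not.

\begin{thmx}[{\cite{ADJS}}]\label{thm:B}
For $G=\mathrm{Aut}_{\mathrm{fin}}(\Z_2^\infty)\ltimes\Z_2^\infty$, the algebra $L(G)$ has exactly one exotic invariant subalgebra, namely $L(\Z_2^\infty)'\cap L(G)$.
\end{thmx}

For the lamplighter group, it is shown in \cite{ADJS} that every invariant subalgebra is generated by some $L(N)$ together with a subalgebra of the algebra of the base group. In fact one of these two pieces always suffices.

\begin{thmx}\label{thm:C}
Let $G=\Z_2\wr\Z=A\rtimes\Z$, where $A=\bigoplus_\Z\Z_2$. Every invariant subalgebra of $L(G)$ is contained in $L(A)$ or equals $L(N)$ for some $N\trianglelefteq G$.
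\end{thmx}

The tools below are known, and the simplification lies in how they are combined. Playing an invariant \emph{subfactor} against its relative commutant is an idea found in \cite{AB,CD,CDS,DJ}. Our passage from the vanishing of $E$ on an abelian normal subgroup to its vanishing on the whole group follows the lamplighter argument in \cite[Theorem~5.4, Case~1]{ADJS}. Invariant subalgebras for other semidirect products are classified in \cite{JLiu,JLi,JX}, where their position relative to the abelian part is also central, and crossed products are treated in \cite{ADJS2}. Citations in this paper serve only for attribution: we prove all that we use beyond textbook facts.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains two general lemmas, and Section~\ref{sec:A} completes the proof of Theorem~\ref{thm:A}. Sections~\ref{sec:B} and~\ref{sec:C} are further applications of the two lemmas and prove Theorems~\ref{thm:B} and~\ref{thm:C}.

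\section{Preliminaries on conditional expectations}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item We regard $G$, with unit $e$, as a group of unitaries in $L(G)$. It is an orthonormal basis for the scalar product $\tau(x^*y)$, where $\tau$ is the canonical trace. The \emph{support} of $x=\sum_g c_gg$ is $\{g:c_g\neq0\}$.
\item A \emph{subalgebra} is a unital von Neumann subalgebra $\M\subseteq L(G)$. It is \emph{invariant} if $g\M g^{-1}=\M$ for all $g\in G$. In that case $\M^c:=\M'\cap L(G)$ is invariant too.
\item For a subgroup $K\leq G$, the \emph{$K$-conjugates} of $g$ are the elements $kgk^{-1}$, $k\in K$. The centralizer of $g$ is denoted by $C_G(g)$.
\end{itemize}

Let $\M$ be an invariant subalgebra and let $E$ be the $\tau$-preserving conditional expectation onto $\M$. The map $E$ is normal and $\M$-bimodular, and it is the orthogonal projection onto $\M$. By invariance it commutes with conjugation by $G$. In particular, $E(g)$ commutes with $C_G(g)$. Since Fourier coefficients are square summable, we also have:
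\begin{equation}\label{eq:supp}
\text{if $x$ commutes with $K$, each element of its support has finitely many $K$-conjugates.}
\end{equation}

The first lemma is a special case of \cite[Theorem~3.15]{CD}.

\begin{lemma}\label{lem:irr}
If $\M^c=\C1$, then $\M=L(N)$ for the normal subgroup $N=G\cap\M$.
\end{lemma}
\begin{proof}
For $g\in G$ and $x\in\M$ we have $gxg^{-1}\in\M$, and so
\[
E(g)x=E(gx)=E(gxg^{-1}\cdot g)=gxg^{-1}E(g).
\]
Hence $g^{-1}E(g)\in\M^c=\C1$, that is, $E(g)\in\C g$. Therefore $E(g)=0$ for $g\notin N$, and $\M=E(L(G))=L(N)$.
\end{proof}

The second is a form of a well-known vanishing trick for characters; see \cite[Lemma~2.7]{DJ}.

\begin{lemma}\label{lem:vanish}
If $g\in G$ has conjugates $g_1,g_2,\dots$ with $E(g_ig_j^{-1})=0$ for all $i\neq j$, then $E(g)=0$.
\end{lemma}
\begin{proof}
The vectors $\xi_i=g_i^{-1}E(g_i)$ have norm at most $1$, and for $i\neq j$
\[
\tau(\xi_i^*\xi_j)=\tau\bigl(E(g_i)^*\,E(g_ig_j^{-1})\,E(g_j)\bigr)=0 .
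\]
A bounded orthogonal sequence tends weakly to zero, so $\tau(\xi_i)\to0$. But each $\xi_i$ is conjugate to $g^{-1}E(g)$, so $\tau(\xi_i)=\tau(g^{-1}E(g))=\|E(g)\|_2^2$ for all $i$.
\end{proof}

\section{The amenable ISR group with an abelian normal subgroup}\label{sec:A}

Let $X=\{0,1\}^{\mathbb N}$. A \emph{cylinder of level $n$} is a subset of $X$ obtained by prescribing the first $n$ coordinates. The symmetric group $S(2^n)$ of the set $\{0,1\}^n$ acts on $X$ through the first $n$ coordinates, leaving the others unchanged, and $S(2^\infty)=\bigcup_nS(2^n)$.

Let $V=\widetilde C(X;\Z_2)$ be the group of continuous functions $X\to\Z_2$ modulo constants. Its elements are the classes $\wf_A$ of indicator functions of clopen sets $A\subseteq X$, and $\wf_A=\wf_B$ exactly when $B=A$ or $B=X\setminus A$. In particular, infinitely many clopen sets give infinitely many elements of $V$. In this section
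\[
G=S(2^\infty)\ltimes V,\qquad \wf_A\wf_B=\wf_{A\triangle B},\qquad h\wf_Ah^{-1}=\wf_{hA}\quad(h\in S(2^\infty)).
\]
We need three elementary facts about $G$, which are also used in \cite[3.1--3.3]{ADJS}.

\begin{lemma}\label{lem:group}
Let $g\in G\setminus V$ and $v,w\in V$.
\begin{itemize}
\item[(a)] The element $g$ has infinitely many $V$-conjugates.
\item[(b)] If $w\notin\{e,v\}$, then $w$ has infinitely many $C_G(v)$-conjugates.
\item[(c)] If $w\neq e$, then the conjugates of $w$ generate $V$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The image $h\neq e$ of $g$ in $S(2^\infty)$ moves some cylinder $U$ off itself. For every cylinder $C\subseteq U$ we have $\wf_C\,g\,\wf_C^{-1}=\wf_{C\cup hC}\,g$. The sets $C\cup hC$ are distinct, since $(C\cup hC)\cap U=C$.

(b) Write $v=\wf_A$ and $w=\wf_B$, so that $B\notin\{\varnothing,X,A,X\setminus A\}$. Then $B$ splits $A$ or its complement into two non-empty parts, and we may suppose that it splits $A$. For each large $n$, choose cylinders $C_n\subseteq A\cap B$ and $D_n\subseteq A\setminus B$ of level $n$. The transposition $t_n\in S(2^n)$ exchanging them preserves $A$, so $t_n\in C_G(v)$, and
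\begin{equation}\label{eq:swap}
t_nwt_n^{-1}=\wf_{C_n\cup D_n}\,w .
\end{equation}
The sets $C_n\cup D_n$ are distinct, as they have uniform measure $2^{1-n}$.

(c) By \eqref{eq:swap} with $v=e$, the normal closure of $w$ contains $\wf_{C_n\cup D_n}$ for all large $n$. The group $S(2^n)$ can move $C_n\cup D_n$ onto any cylinder of level $n-1$, and every clopen set is a disjoint union of such cylinders once $n$ is large.
\end{proof}

\subsection*{Invariant subalgebras of $L(S(2^\infty)\ltimes\widetilde C(X;\Z_2))$}

\begin{proposition}\label{prop:dich}
Every invariant subalgebra $\M\neq\C1$ of $L(G)$ contains $L(V)$.
\end{proposition}
\begin{proof}
Let $v\in V\setminus\{e\}$. The element $E(v)$ commutes with $C_G(v)$, which contains $V$. By \eqref{eq:supp} and Lemma~\ref{lem:group}(a),(b), its support lies in $\{e,v\}$. Its trace is zero, so $E(v)\in\C v$. If $E(v)\neq0$ for some such $v$, then $v\in\M$, and $L(V)\subseteq\M$ by Lemma~\ref{lem:group}(c).

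Otherwise $E$ vanishes on $V\setminus\{e\}$. By Lemma~\ref{lem:group}(a), each $g\notin V$ has distinct conjugates $g_1,g_2,\dots$ in the coset $Vg$. Then $g_ig_j^{-1}\in V\setminus\{e\}$ for $i\neq j$, so $E(g)=0$ by Lemma~\ref{lem:vanish}. Thus $E$ vanishes on $G\setminus\{e\}$, which means that $\M=\C1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The subgroup $V$ is non-trivial, abelian and normal. The quotient $G/V$ is locally finite, so $G$ is amenable. It is ICC by parts (a) and (b) of Lemma~\ref{lem:group}, the latter with $v=e$.

Let $\M$ be an invariant subalgebra. If $\M=\C1=L(\{e\})$ we are done, and if $\M^c=\C1$ we are done by Lemma~\ref{lem:irr}. In the remaining case Proposition~\ref{prop:dich} shows that both $\M$ and $\M^c$ contain $L(V)$. In other words,
\[
L(V)\subseteq\M\subseteq L(V)^c .
\]
By \eqref{eq:supp} and Lemma~\ref{lem:group}(a) we have $L(V)^c=L(V)$. Hence $\M=L(V)$.
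\end{proof}

\begin{remark}
The full list of invariant subalgebras is $\C1$, $L(V)$, $L(G)$. Indeed, every non-trivial normal subgroup contains $V$ by Proposition~\ref{prop:dich}. Moreover $S(2^n)$ consists of even permutations of $\{0,1\}^{n+1}$, so $G/V$ is an increasing union of alternating groups and is simple.
\end{remark}

\section{Finitary automorphisms and the unique exotic subalgebra}\label{sec:B}

Now let $V=\Z_2^\infty$ be the space of finitely supported columns over the field $F_2$, with basis $(e_j)$. Let $H=\mathrm{Aut}_{\mathrm{fin}}(\Z_2^\infty)=\bigcup_nGL(n,F_2)$ and $G=H\ltimes V$. We write $u_v$ for the vector $v$ viewed in $G$, so that $hu_vh^{-1}=u_{hv}$. All rows below are finitely supported.

A \emph{transvection} is a matrix $t=I+w\varphi$, where $w$ is a non-zero column and $\varphi$ is a non-zero row with $\varphi w=0$. It is an involution commuting with $u_w$, and
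\begin{equation}\label{eq:tw}
u_x\,t\,u_x^{-1}=t\,u_{(\varphi x)w}\qquad(x\in V).
\end{equation}
All transvections are conjugate in $H$, and $H$ is transitive on $V\setminus\{0\}$.

\begin{lemma}\label{lem:K}
Let $w\neq0$ be a column and $\varphi$ a row, possibly zero, with $\varphi w=0$. Put $t=I+w\varphi$ and $K=\{k\in H:kw=w,\ \varphi k=\varphi\}$, so that $K$ commutes with $t$ and $u_w$. The only elements of $G$ with finitely many $K$-conjugates are $e$, $u_w$, $t$ and $tu_w$.
\end{lemma}
\begin{proof}
Let $hu_v$ be such an element and put $m=h-I$. Choose $n$ so that $m,v,w,\varphi$ involve only the first $n$ coordinates. Take any row $\psi$ and any column $x$ in these coordinates with $\psi w=0$ and $\varphi x=0$. For $j>n$ the involutions $a_j=I+e_j\psi$ and $b_j=I+xe_j^T$ belong to $K$, and
\[
a_jv=v+(\psi v)e_j,\qquad a_jma_j=m+e_j(\psi m),\qquad b_jmb_j=m+(mx)e_j^T .
\]
These take finitely many values as $j$ varies, so $\psi v=0$, $\psi m=0$ and $mx=0$. Thus $v$ and the range of $m$ lie in $\{0,w\}$, and $m$ vanishes on $\ker\varphi$. Hence $m\in\{0,w\varphi\}$.
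\end{proof}

\begin{proposition}\label{prop:B}
An invariant subalgebra $\M\notin\{\C1,L(V)\}$ contains $L(V)$, and it contains $t(1+u_w)$ or $t(1-u_w)$ for some transvection $t=I+w\varphi$.
\end{proposition}
\begin{proof}
By \eqref{eq:supp} and Lemma~\ref{lem:K} with $\varphi=0$, the trace-zero element $E(u_w)$ lies in $\C u_w$ for every $w\neq0$. By transitivity, $E(L(V))$ is $\C1$ or $L(V)$. The assumption on $\M$ therefore gives $g=u_vh$ with $h\neq I$ and $E(g)\neq0$.

Choose $n$ with $h\in GL(n,F_2)$ and $v\in F_2^n$, and then $x\in F_2^n$ with $y:=x+hx\neq0$. For $j>n$, conjugating $g$ by $I+xe_j^T$ gives $g_j=(I+ye_j^T)g$. For $i\neq j$ the element $g_ig_j^{-1}=I+y(e_i+e_j)^T$ is a transvection. By Lemma~\ref{lem:vanish}, some transvection $t=I+w\varphi$ has $E(t)\neq0$.

The orthogonal projection $E$ preserves $\C1+\C u_w$, so $E(t)$ is orthogonal to this space. By \eqref{eq:supp} and Lemma~\ref{lem:K} we get $E(t)=t(\alpha+\beta u_w)$ for some scalars $\alpha,\beta$. Conjugating as in \eqref{eq:tw} gives $E(tu_w)=t(\alpha u_w+\beta)$. Hence
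\[
E\bigl(t(1\pm u_w)\bigr)=(\alpha\pm\beta)\,t(1\pm u_w).
\]
For at least one sign $\alpha\pm\beta\neq0$. For this sign $\M$ contains $t(1\pm u_w)$ and its square $2(1\pm u_w)$. So $u_w\in\M$, and $L(V)\subseteq\M$ by transitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:tw}, the invariant subalgebra $L(V)^c$ contains $t(1+u_w)$ for each transvection $t=I+w\varphi$, but contains neither $t$ nor $t(1-u_w)$. It is exotic, because an algebra $L(N)$ contains the support of each of its elements.

Let $\M$ be any exotic subalgebra. Then $\M^c\neq\C1$ by Lemma~\ref{lem:irr}. Proposition~\ref{prop:B}, applied to $\M$ and to $\M^c$, gives $L(V)\subseteq\M\subseteq L(V)^c$. The minus sign in that proposition is thus excluded for $\M$, so $t(1+u_w)\in\M$ for one transvection, and by invariance for all of them.

Take $z\in L(V)^c$ and expand it as $z=\sum_{h\in H}z_hh$, with $z_h\in L(V)$. Fix $h$, let $R$ be the finite space $(h-I)V$, and consider the projection $p=|R|^{-1}\sum_{r\in R}u_r$. Since $z$ commutes with every $u_v$, we have $z_hu_{v+hv}=z_h$, and so $z_h=z_hp$. To see that $z\in\M$, it now suffices to show that $ph\in\M$.

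We factor $h$ as in \cite[Lemma~4.5]{ADJS}. After a conjugation, $R$ is spanned by $e_1,\dots,e_d$, so $h$ agrees with $I$ outside its first $d$ rows. Row reduction then writes $h$ as a product of transvections $s=I+e_ie_j^T$ with $i\leq d$ and $j\neq i$. Each such $s$ preserves $R$, hence commutes with $p$, and $ps=\frac12\,p\,s(1+u_{e_i})\in\M$. Multiplying these elements gives $ph\in\M$. Thus $\M=L(V)^c$.
\end{proof}

\section{Invariant subalgebras for the lamplighter group}\label{sec:C}

Let $G=A\rtimes\langle s\rangle=\Z_2\wr\Z$. Identify $L(A)$ with $L^\infty(\Omega)$, where $\Omega=\{0,1\}^\Z$ carries the uniform product measure and the $i$-th generator of $A$ is the function $a_i(\omega)=(-1)^{\omega_i}$. Conjugation by $s$ is the Bernoulli shift $\sigma$, all of whose non-zero powers are ergodic.

\begin{lemma}\label{lem:D}
If $\D\neq\C1$ is a $\sigma$-invariant subalgebra of $L(A)$, then $\D^c=L(A)$.
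\end{lemma}
\begin{proof}
Let $\sum_nz_ns^n\in\D^c$, with $z_n\in L(A)$. Then $z_n(\sigma^n(d)-d)=0$ for all $d\in\D$. Fix $n\neq0$ and a non-scalar $d\in\D$. By ergodicity, $f=\sigma^n(d)-d$ is non-zero, and the sets $\{\sigma^k(f)\neq0\}$, $k\in\Z$, cover almost all of $\Omega$. As $z_n\sigma^k(f)=0$ for all $k$, we get $z_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\M$ be invariant and put $\D=\M^c\cap L(A)$. If $\D\neq\C1$, then $\M\subseteq\D^c=L(A)$.

Suppose that $\D=\C1$, and let $E'$ be the expectation onto $\M^c$. For $a\in A\setminus\{e\}$, the element $E'(a)$ lies in $L(A)^c=L(A)$, hence in $\D$, so it equals $\tau(a)=0$. If $g\in As^n$ with $n\neq0$, the conjugates $a_iga_i^{-1}=a_i\sigma^n(a_i)g$ are distinct elements of $Ag$. Lemma~\ref{lem:vanish} gives $E'(g)=0$. Thus $\M^c=\C1$, and Lemma~\ref{lem:irr} applies.
\end{proof}

We finish by deducing the lamplighter theorem in the form stated in \cite{ADJS}. A factor map $\Omega\to Y$ is \emph{relatively weakly mixing} if the diagonal shift on the relatively independent product $\Omega\times_Y\Omega$ is ergodic. The argument for (iii) adapts \cite[Lemma~5.2]{ADJS}.

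\begin{corollary}
Let $\M\subseteq L(G)$ be invariant and write $\M\cap L(A)=L^\infty(Y)$. Then:
\begin{itemize}
\item[(i)] $\M=L^\infty(Y)\vee L(N)$ for some $N\trianglelefteq G$;
\item[(ii)] $\M\cap L(\Z)=L(k\Z)$ for some $k\geq0$;
\item[(iii)] if $\Omega\to Y$ is relatively weakly mixing, then $\M=L^\infty(Y)\rtimes k\Z$.
\end{itemize}
Moreover, $G$ fails the ISR property.
\end{corollary}
\begin{proof}
If $\M\subseteq L(A)$, then (i)--(iii) hold with $N=\{e\}$ and $k=0$. Otherwise $\M=L(N)$ and $L^\infty(Y)=L(N\cap A)$, and (i) and (ii) hold with $k\Z=N\cap\Z$.

For (iii), let $as^n\in N$ with $a\in A$. Its commutator with $s$ is $\sigma(a)a\in N\cap A$. Hence the $\pm1$-valued function $a(\omega)a(\omega')$ on $\Omega\times_Y\Omega$ is invariant, and so constant. Its integral, which is the squared norm of the projection of $a$ onto $L(N\cap A)$, is therefore non-zero. So $a\in N$, and $N=(N\cap A)\rtimes k\Z$.

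Finally, the functions $\omega_i\omega_{i+1}=\frac14(1-a_i)(1-a_{i+1})$, $i\in\Z$, generate an invariant subalgebra $\D\subseteq L(A)$. If $\D$ came from a subgroup, it would contain $a_0$, which lies in the support of $\omega_0\omega_1$. But the measure-preserving involution that changes $\omega_0$ exactly when $\omega_{-1}=\omega_1=0$ fixes $\D$ pointwise and does not fix $a_0$. So $\D$ is exotic.
\end{proof}

\end{document}
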